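# On the Price of Guillotine Cuts for the Two-dimensional Geometric Knapsack Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-dimensional geometric knapsack problem we pack a most profitable subset of given rectangles into a square. Cutting machines often require the packing to be separable by edge-to-edge (guillotine) cuts. We ask how much profit this requirement can cost. The worst-case ratio was known to lie between $4/3$ and $3$, and to be at most $2+o(1)$ if no single item carries a significant share of the profit. We settle the latter case, which includes the asymptotic cardinality case: the ratio is exactly $4/3$, with and without rotations.

Our main technical contribution is a structural lemma for arbitrary packings. It keeps almost all items of one orientation and almost half the profit of the other, and moves them into one L-shaped region and constantly many boxes. Khan, Maiti, Sharma, and Wiese introduced such compartments to simplify packings that are already guillotine separable. We use them to create guillotine separability.

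## 1 Introduction

Packing rectangles into a sheet is a basic problem in cutting stock and logistics [6, 11]. In the two-dimensional geometric knapsack problem (2GK) we are given a knapsack $K=[0,N]^2$ and $n$ items. Item $i$ is an open rectangle with integral width $w(i)$, integral height $h(i)$, and profit $p(i)\ge 0$. We want to place a subset of maximum profit inside $K$, axis-parallel and without overlap. In the *cardinality case* all profits are 1. In the variant with rotations, items may be turned by 90 degrees.

Jansen and Zhang [12] gave a $(2+\varepsilon)$-approximation for 2GK. Gálvez et al. [9] improved the ratio to $17/9+\varepsilon$, and a ratio of $4/3+\varepsilon$ is possible in pseudo-polynomial time [10]. With rotations, Kar, Khan, and Wiese [13] recently obtained a PTAS for the cardinality case.

A packing is *guillotine separable* if $K$ can be cut recursively by axis-parallel edge-to-edge cuts that meet no item, until every piece contains at most one item. Khan, Maiti, Sharma, and Wiese [16] gave a $(1+\varepsilon)$-approximation in time $(nN)^{O_\varepsilon(1)}$ for the most profitable packing of this kind. Their key idea is to gather the thin strips cut off near the boundary into an L-shaped *compartment*. Guillotine cuts cannot remove such a compartment as a whole, but they can remove its items one at a time.

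In this paper we compare the two optima. Let $\mathrm{OPT}$ be an optimal packing and $\mathrm{OPT}_G$ an optimal guillotine separable packing. The *price of guillotinability* is the worst-case value of $p(\mathrm{OPT})/p(\mathrm{OPT}_G)$. For bin packing, Bansal and Khan [2] conjectured that the corresponding asymptotic ratio is $4/3$. For knapsack, a pinwheel gives the lower bound $4/3$, and the $(3+\varepsilon)$-approximation in [12] gives the upper bound 3. If all profits are small, one gets $2+o(1)$ by keeping the items of the more profitable orientation and applying strip packing [12, 14]. We know of no better bound, even in the cardinality case.

The known tools do not close this gap. The structural lemma of [16] needs a guillotine separable packing to start from. The corridors and containers of [9, 10] need not admit guillotine cuts. The argument in [9] that turns a ring into an L loses only a quarter of the profit, but it applies to items with a side longer than $N/2$.

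### 1.1 Our contribution

Let $p_{\max}$ be the largest profit of an item in $\mathrm{OPT}$. We prove that for every $\varepsilon>0$,
$$p(\mathrm{OPT}_G)\ \ge\ \left(\tfrac34-\varepsilon\right)p(\mathrm{OPT})-O_\varepsilon(1)\cdot p_{\max},$$
where the constant depends on neither $n$ nor $N$. The factor $3/4$ is optimal. Hence the price of guillotinability tends to exactly $4/3$ as $p_{\max}/p(\mathrm{OPT})\to 0$. It follows that the algorithm of [16], run unchanged, is a $(4/3+\varepsilon)$-approximation for unconstrained 2GK on such instances.

The idea is to build an L out of the whole packing. We slice the horizontal items into rows and sort the rows by length, which leaves a free region shaped like a staircase. We then show that half of the vertical items fit into this region, whatever their lengths. To undo the slicing, we coarsen the staircase into steps that shrink geometrically in both directions. Constantly many steps become boxes, and the rest becomes one thin L-compartment that we fill with unsliced items.

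Our result says nothing when a few items carry most of the profit. In that case the ratio remains between $4/3$ and $3$. We also do not resolve the bin packing conjecture.

### 1.2 Other related work

Guillotine bin packing has an asymptotic approximation scheme [3], and its asymptotic price of guillotinability is at most $1.692$ [4]. The result closest to ours is due to Khan and Sharma [17], who proved the bound $4/3$ for bin packing when every item has one very short side. There, items from many bins can be regrouped, whereas we have a single knapsack and one copy of each item. Guillotine strip packing is studied in [15].

Pach and Tardos [20] asked how many rectangles can be separated when none may be moved; see also [1, 8]. In that model even packings of unit squares can lose almost half of their items [1], so our theorem has to rearrange.

## 2 Methodology

Assume that $1/\varepsilon\ge4$ is an integer and let $\lambda:=1-\varepsilon$. We write $[N]:=\{1,\dots,N\}$. By pushing items down and to the left, we may assume that $\mathrm{OPT}$ has integral coordinates. If rotations are allowed, each item keeps the orientation it has in $\mathrm{OPT}$.

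For constants $\delta>\mu>0$, we call an item $i\in\mathrm{OPT}$

- *horizontal* if $w(i)>\delta N$ and $w(i)\ge h(i)$,
- *vertical* if $h(i)>\delta N$ and $h(i)>w(i)$,
- *small* if both sides are at most $\mu N$,
- *intermediate* if its longer side lies in $(\mu N,\delta N]$.

A standard shifting argument removes the last class.

**Lemma 1.** *Let $g$ satisfy $0<g(x)<x$, and let $\delta_0=\varepsilon$ and $\delta_{j+1}=g(\delta_j)$. For some $j<1/\varepsilon$, the choice $(\delta,\mu)=(\delta_j,\delta_{j+1})$ gives intermediate items of total profit at most $\varepsilon\,p(\mathrm{OPT})$.*

*Proof.* Each item is intermediate for at most one $j$. ∎

We fix $g$ in Section 4, such that $1/\delta$ is an integer. Let $H$, $V$, and $S$ be the sets of horizontal, vertical, and small items. We will only use that items in $H$ are wider than $\delta N$ and items in $V$ are taller than $\delta N$. So we may exchange the axes and assume $p(H)\ge p(V)$. Then
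$$p(H)+\tfrac12p(V)+p(S)\ \ge\ \tfrac34(1-\varepsilon)\,p(\mathrm{OPT}).\tag{1}$$

### 2.1 Compartments

We use the two kinds of compartments from [16], in a form adapted to our needs.

**Definition 2.** A *box* is an axis-parallel rectangle in $K$. A placement in a box is *nice* if the items are stacked on top of each other, or stand side by side, or are arranged in shelves.

The *L-compartment* $L(a,b)$ is $K\setminus\big((a,N]\times(b,N]\big)$. A non-overlapping placement in it is *nice* if:

- The horizontal items touch the right edge of $K$. They are stacked from the bottom without gaps, by non-increasing width, and have total height at most $b$.
- The vertical items touch the top edge of $K$. They stand side by side from the left without gaps and have total width at most $a$.

We first fill the boxes fractionally.

**Definition 3.** A *row* is a set of horizontal items together with a real *thickness*. Its *length* is the total width of its items. Rows *fit* into a box $B$ if each has length at most $w(B)$ and their total thickness is at most $h(B)$. *Columns* of vertical items are defined symmetrically.

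In a *fractional filling*, each box receives either rows or columns that fit into it. The *extent* $z(i)$ of a horizontal item is the total thickness of the rows containing it, divided by $h(i)$. For a vertical item we use columns and divide by $w(i)$. The profit of the filling is $\sum_i z(i)p(i)$.

### 2.2 Pseudo-guillotine separable compartments

A *layout* consists of an L-compartment $L(a,b)$ and a partition of $[a,N]\times[b,N]$ into boxes by guillotine cuts. This is a special case of the pseudo-guillotine cutting sequences of [16]. The following lemma is theirs, and we prove the version we need.

**Lemma 4** ([16]). *If items are placed nicely in the compartments of a layout, then the packing is guillotine separable.*

*Proof.* We cut off the items of $L(a,b)$ one at a time. Let $j$ be the lowest remaining horizontal item. If no remaining vertical item reaches below the top edge of $j$, we cut along that edge.

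Otherwise some remaining vertical item lies to the left of $j$. As $j$ is widest, all remaining horizontal items then lie to the right of the leftmost remaining vertical item, and we cut along its right edge. We make the same cut if no horizontal item remains.

None of these cuts enters $(a,N]\times(b,N]$. Finally, we cut at $x=a$ and $y=b$, separate the boxes, and separate the items in each box. ∎

### 2.3 Profitable structured solutions

Our structural lemma is proved in Section 3.

**Lemma 5.** *There is a layout with $a,b\le\varepsilon N/4$ and $O(\varepsilon^{-2}\log(1/\varepsilon))$ boxes, together with*

- *a nice placement of a set $I_L\subseteq H\cup V$ in $L(a,b)$, and*
- *a fractional filling of the boxes with items from $(H\cup V)\setminus I_L$, with all extents at most $\lambda$,*

*whose combined profit is at least $(1-2\varepsilon)\big(p(H)+\frac12p(V)\big)-\varepsilon\,p(\mathrm{OPT})-2p_{\max}$.*

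In Section 4 we round the filling and add the small items.

**Lemma 6.** *Let $F$ be the profit of the fractional filling in Lemma 5. The boxes can be subdivided by guillotine cuts into $O_\varepsilon(1)$ boxes that nicely contain items from $\mathrm{OPT}\setminus I_L$ of profit at least $\lambda F+\lambda\,p(S)-O_\varepsilon(1)\,p_{\max}$.*

By Lemma 4, the resulting packing is guillotine separable. By Lemmas 5 and 6 and inequality (1), its profit is at least
$$\Big(\tfrac34(1-3\varepsilon)(1-\varepsilon)-\varepsilon\Big)p(\mathrm{OPT})-O_\varepsilon(1)p_{\max}\ \ge\ \left(\tfrac34-4\varepsilon\right)p(\mathrm{OPT})-O_\varepsilon(1)p_{\max}.$$
Rescaling $\varepsilon$ gives our main theorem.

**Theorem 7.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every instance of 2GK, with or without rotations, satisfies*
$$p(\mathrm{OPT}_G)\ge(\tfrac34-\varepsilon)\,p(\mathrm{OPT})-C_\varepsilon\,p_{\max}.$$
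*In the cardinality case, $|\mathrm{OPT}_G|\ge(\frac34-o(1))|\mathrm{OPT}|$ as $|\mathrm{OPT}|\to\infty$.*

## 3 Existence of profitable structured solutions

In this section we prove Lemma 5. For $y\in[N]$, *level* $y$ is the strip $[0,N]\times(y-1,y)$. Let $q(y)$ be the total width of the vertical items that meet level $y$ in $\mathrm{OPT}$. For real $x\ge0$, define the non-decreasing function
$$r(x):=|\{y\in[N]: q(y)<x\}|.$$

The horizontal items meeting level $y$ form a row of length at most $N-q(y)$. We give these rows *ranks* $1,\dots,N$ in order of non-decreasing $q$. Thus
$$\text{every row of rank greater than } r(x) \text{ has length at most } N-x.\tag{2}$$

Next we cut each vertical item $i$ into $w(i)$ *slices* of width 1. We identify a slice with the interval of levels that it meets. A *chain* is a set of pairwise disjoint slices, and its length is their total height. The following decomposition resembles the one used by Kierstead and Trotter [18] to color interval graphs online.

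**Lemma 8.** *The slices can be partitioned into layers $1,\dots,N$ such that layer $k$ consists of two (possibly empty) chains, each of length at most $N-r(k)$.*

*Proof.* For $k=1,2,\dots$, let layer $k$ be an inclusion-minimal set of remaining slices that covers every level met by a remaining slice. Then remove this layer.

Each round removes a slice from every level that still has one. So after $N$ rounds nothing remains, and every level met by layer $k$ has $q(y)\ge k$. There are only $N-r(k)$ such levels.

Sort the slices of a layer by their lower ends. By minimality none contains another, so their upper ends are sorted too. If slices $\ell$ and $\ell+2$ shared a level, they would cover slice $\ell+1$, contradicting minimality. Hence the odd slices form a chain, and so do the even ones. ∎

This already gives an exact result when there is nothing to slice, and it explains the factor $3/4$.

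**Proposition 9.** *If every item has width 1 or height 1, then $p(\mathrm{OPT}_G)\ge\frac34p(\mathrm{OPT})$.*

*Proof.* Here let $H$ be the items of height 1 in $\mathrm{OPT}$ and $V$ the others. By symmetry, assume $p(H)\ge p(V)$.

Place the row of rank $j$ in $[q_j,N]\times[j-1,j]$, where $q_j$ is the $q$-value of its level. Place the more profitable chain of layer $k$ in $[k-1,k]\times[r(k),N]$. These rectangles do not overlap, because $q_j<k$ implies $j\le r(k)$. They form a nice placement in $L(N,N)$, so Lemma 4 separates them, and parallel cuts separate the items inside each. The profit is at least $p(H)+\frac12p(V)$. ∎

**Coarsening the staircase.** We return to the general case. Give each row thickness $\lambda$, and turn each chain into a column of thickness $\lambda/2$. Horizontal items now have extent $\lambda$ and vertical items have extent $\lambda/2$. Let $X_0=Y_0=N$, and for $t\ge0$ define
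$$Y_{t+1}:=r(\lambda X_t),\qquad X_{t+1}:=|\{k\in[N]:r(k)<\lambda Y_{t+1}\}|.$$
The integers counted by $X_{t+1}$ are exactly $1,\dots,X_{t+1}$.

**Lemma 10.** *We have $X_{t+1}\le\lambda X_t$ for $t\ge0$. Also $Y_1\le Y_0$, and $Y_{t+1}\le\lambda Y_t$ for $t\ge1$.*

*Proof.* Every $k\ge\lambda X_t$ has $r(k)\ge Y_{t+1}$, so it is not counted by $X_{t+1}$. Clearly $Y_1\le N$.

Let $t\ge1$. If $X_t=0$, then $Y_{t+1}=r(0)=0$. Otherwise $Y_{t+1}\le r(X_t)<\lambda Y_t$ by the definition of $X_t$. ∎

Define the boxes
$$Q_t:=[\lambda X_t,N]\times[\lambda Y_t,N],$$
$$A_t:=[\lambda X_{t+1},\lambda X_t]\times[\lambda Y_{t+1},N],\qquad B_t:=[\lambda X_t,N]\times[\lambda Y_{t+1},\lambda Y_t].$$
A vertical cut followed by a horizontal cut partitions $Q_{t+1}$ into $A_t$, $B_t$, and $Q_t$; see Figure 1. Boxes of area zero are ignored.

```
+---+-----+-------+-------+
|   |     |       |  Q_0  |
|   |     |  A_0  +-------+
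|   | A_1 |       |  B_0  |
|   |     +-------+-------+
|   |     |      B_1      |
|   +-----+---------------+
|        K \ Q_2          |
+-------------------------+
```
*Figure 1: The first two steps of the coarsened staircase.*

*Step $t$* consists of the rows with rank in $(Y_{t+1},Y_t]$ and the columns of the layers in $(X_{t+1},X_t]$. These rows fit into $B_t$ by (2). These columns fit into $A_t$ by Lemma 8, since $k>X_{t+1}$ implies $r(k)\ge\lambda Y_{t+1}$.

**Keeping constantly many steps.** Let $D:=\lceil\varepsilon^{-1}\ln(4/\varepsilon)\rceil$, so that $\lambda^D\le\varepsilon/4$. For $s\in[1/\varepsilon]$, consider the group of steps $sD,\dots,(s+1)D-1$. These groups are disjoint, so the rows and columns of one group have profit at most $\varepsilon\,p(\mathrm{OPT})$. Let $T$ be the first step of this group, and delete the group's rows and columns. Define
$$a:=\lambda X_T-3X_{T+D},\qquad b:=\lambda Y_T-3Y_{T+D}.$$
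Since $T\ge D$, Lemma 10 gives
$$(1-2\varepsilon)X_T\le a\le\lambda X_T\le\tfrac{\varepsilon}{4}N,\qquad(1-2\varepsilon)Y_T\le b\le\lambda Y_T\le\tfrac{\varepsilon}{4}N.\tag{3}$$

Two cuts partition $[a,N]\times[b,N]$ into $Q_T$ and the boxes
$$A^*:=[a,\lambda X_T]\times[b,N],\qquad B^*:=[\lambda X_T,N]\times[b,\lambda Y_T].$$
Our layout consists of $L(a,b)$, $A^*$, $B^*$, the empty box $Q_0$, and the boxes $A_t,B_t$ for $t<T$. It has at most $2D/\varepsilon+3$ boxes.

Call a horizontal item *long* if it is wider than $Q_T$, and a vertical item *long* if it is taller than $Q_T$. Denote these sets by $H^\circ$ and $V^\circ$. Remove the long items from all rows and columns.

The steps $t<T$ stay in their boxes. It remains to place the rows of rank at most $Y_{T+D}$ and the columns of layers at most $X_{T+D}$. Each such row has length at most $N$, and each of its items has width at most $w(B^*)$, where $w(B^*)\ge N/2$.

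Next-Fit splits such a row into at most three rows of length at most $w(B^*)$. Indeed, any two consecutive parts have total length more than $N/2$, so there cannot be four. The new rows have total thickness at most $3Y_{T+D}=h(B^*)$, so they fit into $B^*$. In the same way the columns fit into $A^*$.

We obtain a fractional filling with extents at most $\lambda$ and profit at least
$$\lambda\Big(p(H\setminus H^\circ)+\tfrac12p(V\setminus V^\circ)\Big)-\varepsilon\,p(\mathrm{OPT}).\tag{4}$$

**Filling the L-compartment.** The long items are placed without slicing. We split $V^\circ$ by the position of a bottleneck, as is common for unsplittable flow on paths [5].

**Lemma 11.** *A subset of $H^\circ\cup V^\circ$ of profit at least $(1-2\varepsilon)\big(p(H^\circ)+\frac12p(V^\circ)\big)-2p_{\max}$ can be placed nicely in $L(a,b)$.*

*Proof.* By (3), the items of $H^\circ$ are wider than $N/2$, so no two of them meet the same level. Every level they meet has $q(y)<\lambda X_T$. Hence their total height is at most $r(\lambda X_T)=Y_{T+1}\le Y_T$.

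The items of $V^\circ$ are taller than $N/2$, so all of them meet level $c:=\lceil N/2\rceil$. For $i\in V^\circ$, let $y_i$ minimize $q$ among the levels that $i$ meets, and let $\beta_i:=q(y_i)$. All $h(i)$ levels of $i$ have $q\ge\beta_i$. Therefore $r(\beta_i)\le N-h(i)<\lambda Y_T$, which gives $\beta_i\le X_T$.

Split $V^\circ$ into the items with $y_i\ge c$ and those with $y_i<c$, and let $V'$ be the more profitable part. Order $V'$ by non-increasing $|y_i-c|$. Every item before $i$ then meets level $y_i$, so
$$\text{the items of } V' \text{ up to and including } i \text{ have total width at most } \beta_i.\tag{5}$$
In particular, $V'$ has total width at most $X_T$.

Choose items of $H^\circ$ by non-increasing $p(i)/h(i)$, stopping before their total height exceeds $(1-2\varepsilon)Y_T$. They have profit at least $(1-2\varepsilon)p(H^\circ)-p_{\max}$. Likewise choose items of $V'$ with total width at most $(1-2\varepsilon)X_T$ and profit at least $(1-2\varepsilon)p(V')-p_{\max}$. By (3), the total height is at most $b$ and the total width is at most $a$. Place the chosen items as in Definition 2, keeping the above order on $V'$.

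It remains to check that they do not overlap. Let $i$ be a chosen vertical item with right edge at $x$, so $x\le\beta_i$ by (5). Let $j$ be a chosen horizontal item with top edge at $u$. If $x\le N-w(j)$, then $i$ lies to the left of $j$.

Otherwise, consider $j$ and the items stacked below it. In $\mathrm{OPT}$ they meet $u$ distinct levels, each with $q(y)\le N-w(j)<\beta_i$. Item $i$ meets none of these levels, so $u\le N-h(i)$. Thus $j$ lies below $i$. ∎

Adding this profit to (4) proves Lemma 5.

## 4 Assigning items into compartments

We now prove Lemma 6 using standard rounding techniques. A *container* is a box reserved for horizontal items stacked on top of each other, or for vertical items standing side by side. The first step is the linear grouping of Kenyon and Rémila [14].

**Lemma 12.** *Let $B$ be a box with rows that fit into it. Guillotine cuts partition $B$ into containers and empty boxes, whose number depends only on $\varepsilon$ and $\delta$, with the following property. A $\lambda$-fraction of each item's extent in $B$ can be distributed over containers at least as wide as the item, without exceeding the height of any container. The same holds for columns.*

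*Proof.* Multiply all thicknesses by $\lambda$. This frees a container of size $w(B)\times\varepsilon h(B)$ at the top of $B$.

A *piece* is an occurrence of an item in a row, and it has the thickness of that row. A row has at most $1/\delta$ items, so the pieces have total thickness at most $h(B)/\delta$. Sort them by non-increasing width. Split them into consecutive groups $G_1,\dots,G_\ell$, where $\ell\le1/(\varepsilon\delta)$ and each group has thickness $\varepsilon h(B)$, except that the last may have less. Rows are split into thinner rows where needed.

Assign $G_1$ to the top container. For $k<\ell$, replace each piece of $G_k$ in its row by a *slot of type $k$*, whose width is the smallest width in $G_k$. Remove the pieces of $G_\ell$ from their rows. No row gets longer.

Counting the slots of each type leaves at most $(1/\delta+1)^{1/(\varepsilon\delta)}$ kinds of rows. Merge the rows of each kind into one shelf, and cut the shelf into one container per slot. The containers of type $k$ have total height $\varepsilon h(B)$ and are wide enough for every piece of $G_{k+1}$. Distribute $G_{k+1}$ over them. ∎

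Apply Lemma 12 to all filled boxes, and let $m$ be the total number of containers. Consider the following linear program. It has a variable $z_{ic}\ge0$ for each item $i\in(H\cup V)\setminus I_L$ and each container $c$ of the same orientation that is long enough for $i$. It maximizes $\sum p(i)z_{ic}$ subject to:

- $\sum_c z_{ic}\le1$ for each item $i$;
- $\sum_i h(i)z_{ic}\le h(c)$ for each horizontal container $c$, and $\sum_i w(i)z_{ic}\le w(c)$ for each vertical one;
- $\sum_{i,c}\operatorname{area}(i)\,z_{ic}\le\lambda^2\operatorname{area}(H\cup V)$.

Lemma 12 gives a feasible solution of value $\lambda F$, since all extents are now at most $\lambda^2$.

As in [19], take an optimal vertex. If $n'$ item constraints are tight, it has at most $n'+m+1$ positive variables. Each of these $n'$ items needs one positive variable. Each item that is used, but not assigned wholly to one container, needs one more. So there are at most $m+1$ items of the latter kind. Dropping them leaves an integral assignment of profit at least $\lambda F-(m+1)p_{\max}$.

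Next we recover the unused area. In each horizontal container, group the items by $\lceil w(i)/(\varepsilon\delta N)\rceil$. Stack each group contiguously and cut out its bounding box. Widths within a group differ by less than $\varepsilon\delta N$, so this box has at most $1+\varepsilon$ times the area of its items. Treat the vertical containers symmetrically.

The occupied boxes now have total area at most
$$(1+\varepsilon)\lambda^2\operatorname{area}(H\cup V)\le\lambda\big(N^2-\operatorname{area}(S)\big).$$
The L-compartment has area at most $\varepsilon N^2/2$. Hence the empty boxes have total area at least
$$\lambda\operatorname{area}(S)+\varepsilon N^2/2.\tag{6}$$

The number of boxes is bounded by some $M=M(\varepsilon,\delta)$ that does not depend on $\mu$. We can therefore fix the function in Lemma 1 as
$$g(\delta):=1\big/\big\lceil\max\{2/\delta,\ 4M(\varepsilon,\delta)/\varepsilon\}\big\rceil.$$
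Then $\delta$, $m$, and $M$ are bounded in terms of $\varepsilon$ alone, and $2M\mu\le\varepsilon/2$.

For the small items we use Next-Fit-Decreasing-Height [7]. Given a box $B$ with both sides at least $\mu N$, it packs in shelves any set of small items of total area at most $(w(B)-\mu N)(h(B)-\mu N)$.

Sort $S$ by non-increasing profit per area. Fill these empty boxes one after another, each with the next items in this order, as long as the area bound allows. If some item is left over, every empty box has at most $2\mu N^2$ unused area, including the boxes that were too thin to use. By (6), we have then packed a prefix of area at least $\lambda\operatorname{area}(S)$.

In either case we gain profit at least $\lambda\,p(S)$. This proves Lemma 6 and completes the proof of Theorem 7.

## 5 Limitation of guillotine cuts

The matching lower bound is the familiar pinwheel (cf. [2, 17]) with its four blocks cut into bars. We include a proof for the knapsack setting.

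**Theorem 13.** *For every $k\ge1$ there is a cardinality instance with $|\mathrm{OPT}|=4k$ and $|\mathrm{OPT}_G|\le3k$. If rotations are allowed, then $|\mathrm{OPT}_G|\le3k+1$.*

*Proof.* Let $N=2k+1$. Take $2k$ horizontal bars of size $(k+1)\times1$ and $2k$ vertical bars of size $1\times(k+1)$. All of them fit, with $k$ bars in each of the blocks
$$[0,k+1]\times[0,k],\quad[k+1,N]\times[0,k+1],\quad[k,N]\times[k+1,N],\quad[0,k]\times[k,N].$$

Consider a guillotine separable packing and its cuts. Call a piece *main* if both its sides are at least $k+1$. Cutting a main piece leaves at most one main piece. Follow the main pieces from $K$ to the last one, $R$.

Either $R$ contains at most one bar, or it is cut into two pieces that are both too short in the same direction. In both cases, its bars all have the same orientation.

The pieces split off by vertical cuts on the way to $R$ have total width at most $k$. They contain only vertical bars. Two vertical bars cannot lie above each other, so there are at most $k$ of them. Symmetrically, the pieces split off by horizontal cuts contain at most $k$ bars, all horizontal.

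Hence one of the two orientations occurs at most $k$ times. The other occurs at most $2k$ times, or at most $N=2k+1$ times if rotations are allowed. ∎

Theorems 7 and 13 together show that the asymptotic price of guillotinability in the cardinality case is exactly $4/3$.

The L-compartment is needed for this bound. Khan et al. [16] give cardinality instances on which every $(2-\varepsilon)$-approximate solution needs $\Omega(\varepsilon\log N)$ stages, that is, rounds of parallel cuts. Constantly many nicely packed, guillotine separable boxes need only constantly many stages, so they cannot give any ratio below 2.
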